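\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title[Singular implicit function theorem with optimal loss of derivatives]{Singular implicit and inverse function theorems with optimal loss of derivatives}
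\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend W\l odarczyk's singular implicit and inverse function theorems from $C^\infty$ functions to functions of finite class $C^r$. For a system of multiplicity $N$ and $r>2N-1$, the coefficients of the polynomial normal form are of class $(r+1)/N-1$ and the quotients are of class $r/N-1$, with an arbitrarily small further loss when an exponent is an integer. The exponents do not depend on the number of equations or unknowns, and both are optimal for complete intersections of every multidegree. The proof rests on a special division theorem in several variables. For an arbitrary diagram of finite type we obtain the theorem with an explicit linear loss. We also show that W\l odarczyk's conjecture, that a nonzero resultant implies his Jacobian conditions in generic coordinates, is false in every positive characteristic.
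\end{abstract}

\maketitle
\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}

Let $f(z,v)$ be a real function of $z\in\RR$ and $v\in\RR^m$ such that $f(z,0)$ has a zero of order exactly $N$ at $z=0$. If $N=1$, the \textbf{implicit function theorem} replaces the equation $f=0$ by $z=\lambda(v)$, and $\lambda$ is as smooth as $f$. If $N$ is arbitrary and $f$ is of class $C^\infty$, the \textbf{Malgrange preparation theorem} \cite{Mal} gives
$$
f=Q(z,v)\,\big(z^N+\lambda_{N-1}(v)z^{N-1}+\ldots+\lambda_0(v)\big),\qquad Q(0,0)\neq0,
$$
and the \textbf{Malgrange-Mather division theorem} \cite{Mal}, \cite{Mat} writes any $C^\infty$ germ as $g=qf+\sum_{j<N}c_j(v)z^j$. For data of finite class $C^r$ these statements lose derivatives. The loss was studied by Lassalle \cite{La1}, \cite{La2}, and in the related problem of symmetric functions by Barban\c con \cite{Ba}. About $r/N$ derivatives survive.

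Building on Hironaka's division \cite{Hi}, W\l odarczyk \cite{Wl} passed from one equation to systems $f_1(u,v)=\ldots=f_l(u,v)=0$ in several unknowns $u=(u_1,\ldots,u_k)$. His \textbf{singular implicit function theorem} says that if certain generalized Jacobians do not vanish, then the system is equivalent to one of the form $u^{\alpha_i}+r_i=0$, where the $r_i$ involve only monomials outside the diagram generated by the $\alpha_i$. His \textbf{singular inverse function theorem} expresses every function on the source of a finite map through finitely many functions on the target. In the differential setting both are theorems about $C^\infty$ functions. They are deduced from Malgrange's theorem for modules and carry no estimate, so they do not contain the classical theorems for $C^r$ maps.

One can try to obtain an estimate by dividing in one variable at a time. If the system has multiplicity $N$, each unknown satisfies a monic equation of degree $N$, and $k$ applications of the one-variable theorem leave about $r/N^k$ derivatives. We know of no earlier determination of the true loss for systems.

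We prove that \emph{a system of multiplicity $N$ loses no more than a single equation of order $N$}. If it is of class $C^r$ with $r>2N-1$, then it has a polynomial normal form and admits division with remainder, where
$$
\text{the coefficients are of class }\ \frac{r+1}{N}-1,\qquad\text{the quotients are of class }\ \frac rN-1
$$
(Theorem \ref{main}). The only hypothesis on the singularity is finite multiplicity. The system need not be a complete intersection or Cohen-Macaulay, and it may be vector valued. For $N=1$ these are the exponents of the classical implicit function theorem. Neither of them can be raised for complete intersections of any given multidegree $(d_1,\ldots,d_k)$, even under the Jacobian conditions (Theorem \ref{sharp}).

We follow Malgrange's strategy of first dividing by a generic polynomial. As in H\"ormander's proof in one variable \cite[Section 7.5]{Ho}, we split the dividend into entire functions. The new ingredient is a simultaneous division by the characteristic polynomials of many linear forms in $u$. Its remainder has total degree less than $N$, like Kergin's interpolation polynomial at $N$ points \cite{Ke}, and it obeys the same bounds as in one variable.

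Our results are incomplete in three respects. If one of the two exponents is an integer we obtain every smaller exponent, but we do not decide the endpoint. We do not treat preparation for $r\le 2N-1$. For diagrams with infinite complement we prove the singular implicit function theorem with an explicit loss (Theorem \ref{general}), which we do not claim to be optimal.

For a transversal complete intersection the Jacobian conditions serve only to select the monomials in the normal form. W\l odarczyk conjectured that, over any infinite field, they hold in generic coordinates whenever the resultant is nonzero \cite[Conjecture 5.4.4]{Wl}. We disprove this in every positive characteristic and in any number $k\geq 2$ of variables (Theorem \ref{counter}). We do not settle the conjecture in characteristic zero for $k\geq3$.

Chapter 1 contains the special division theorem. In Chapter 2 we deduce the singular implicit and inverse function theorems, and in Chapter 3 we show that the exponents are optimal. Chapter 4 deals with arbitrary diagrams of finite type, and Chapter 5 with the conjecture.

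\section{Special division in several variables}

\subsection{H\"older classes}

Let $r=n+\theta$ with $n\in\NN$ and $0\le\theta<1$. A function is of class $C^r$ if its derivatives of order $\le n$ are continuous and, when $\theta>0$, those of order $n$ are $\theta$-H\"older. The corresponding norm is $\|\cdot\|_r$. For $\sigma>0$ put
$$
C_*^\sigma:=C^\sigma\quad\text{if }\sigma\notin\NN,\qquad C_*^\sigma:=\bigcap_{\sigma'<\sigma}C^{\sigma'}\quad\text{if }\sigma\in\NN.
$$
A linear operator is \emph{bounded into} $C_*^\sigma$ if it is bounded into $C^{\sigma'}$ for every non-integer $\sigma'\le\sigma$. On $\CC^k$ we use the maximum norm, and we write $t\cdot u=\sum t_iu_i$.

The following facts are standard.

\begin{lemma}\label{dyadic}
\begin{enumerate}
\item Any $g\in C^r(\RR^n)$ of finite norm, $r>0$, is a sum $\sum_{\nu\ge0}g_\nu$ of entire functions, real on $\RR^n$, with
$$|g_\nu(z)|\le C2^{-\nu r}\|g\|_r\quad\text{for }|\im z|<2^{-\nu}.$$
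The maps $g\mapsto g_\nu$ are linear and independent of $r$.
\item Let $0<b<1$ and $\sigma>0$. Let $h_\nu$ be smooth functions on a convex open set such that $|\partial^\gamma h_\nu|\le Mb^{\nu(\sigma-|\gamma|)}$ for $|\gamma|\le\sigma+1$. Then $\|\sum h_\nu\|_{\sigma'}\le C_{\sigma'}M$ for every non-integer $\sigma'$ with $0<\sigma'\le\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a real Schwartz function $\phi$ whose Fourier transform has compact support and equals $1$ near $0$. Put $\phi_\nu(x)=2^{n\nu}\phi(2^\nu x)$, $g_0=g*\phi$ and $g_\nu=g*(\phi_\nu-\phi_{\nu-1})$. All moments of $\phi_\nu-\phi_{\nu-1}$ vanish, so Taylor's formula gives the bound on $\RR^n$. It extends to the tube because $g_\nu$ has exponential type $O(2^\nu)$.

(2) We may take $\sigma=\sigma'$. The series can be differentiated $\lfloor\sigma\rfloor$ times, so assume $0<\sigma<1$. To estimate $\sum|h_\nu(x)-h_\nu(y)|$, use the bound for the first derivatives if $b^\nu\geq|x-y|$, and the bound for $h_\nu$ otherwise.
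\end{proof}

\subsection{Division of holomorphic functions on a thin tube}

Fix $k,N\geq1$. Our generic polynomial is the form
$$
\chi_a(t,T):=T^N+\sum_{1\le|\beta|\le N}a_\beta\,t^\beta\,T^{N-|\beta|},\qquad t=(t_1,\ldots,t_k),
$$
with parameters $a=(a_\beta)$. For $t\in\RR^k$ set
$$
\chi_{a,t}(u):=\chi_a(t,t\cdot u).
$$

Let $D$ be the dimension of the space of forms of degree $N$ in $k$ variables. This space is spanned by $N$-th powers of linear forms. Hence we can fix a finite set $\cT\subset\RR^k$, with more than $N^kD+N^{2k}k$ elements, such that:
\begin{itemize}
\item any $k$ elements of $\cT$ are linearly independent;
\item for any $D$ elements $t\in\cT$, the powers $(t\cdot u)^N$ span the forms of degree $N$.
\end{itemize}
By differentiation, the same $D$ elements give powers $(t\cdot u)^n$ spanning the forms of degree $n$, for each $n\le N$.

Denote by $H_\delta$ the Banach space of bounded holomorphic functions on the tube $\{u\in\CC^k : |\im u|<\delta\}$.

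\begin{lemma}\label{key}
There are constants $0<\eta<1$ and $C>0$, depending only on $k$, $N$ and $\cT$, with the following property. Let $0<\delta\le1$, and let $a^0$ be real with $|a^0|\le1$. Then there are linear maps $L_a$ from $H_\delta$ to the polynomials of degree $<N$, depending holomorphically on $a$ for $|a-a^0|<\eta\delta^N$, such that:
\begin{enumerate}
\item The coefficients of $L_ah$ are bounded by $C\delta^{1-N}\|h\|$.
\item For each $u^0\in\RR^k$ with $|u^0|\le1$ we have
$$
h=L_ah+\sum_{t\in\cT}q_t\,\chi_{a,t}\quad\text{for }|u-u^0|<\eta\delta^N,\ |a-a^0|<\eta\delta^N,
$$
where the $q_t(u,a)$ are holomorphic, linear in $h$, and bounded by $C\delta^{-N}\|h\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\chi_t=\chi_{a^0,t}$. Let $\theta_{t,1},\ldots,\theta_{t,N}$ be the roots of $\chi_{a^0}(t,T)$, so that $\chi_t(u)=\prod_j(t\cdot u-\theta_{t,j})$. Fix distinct $t^1,\ldots,t^k\in\cT$. Let $\Xi$ be the set of $\xi\in\CC^k$ such that $t^i\cdot\xi$ is a root of $\chi_{a^0}(t^i,T)$ for each $i$. It has at most $N^k$ points and is bounded independently of $a^0$. Choosing for each $i$ the root nearest to $t^i\cdot u$ gives
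\begin{equation}\label{loj}
\dist(u,\Xi)^N\le C\max_{t\in\cT}|\chi_t(u)|.
\end{equation}
We use a small number $\eps>0$, which is fixed in Step 5. Until then all constants, including those implicit in $O(\eps)$, are independent of $\eps$, $\delta$ and $a^0$.

\smallskip
\textbf{Step 1. Choice of a scale.}
Consider the numbers
$$
|t\cdot\xi-\theta_{t,j}|,\quad|\xi-\xi'|,\quad|\im\xi|\qquad(\xi,\xi'\in\Xi,\ t\in\cT,\ 1\le j\le N).
$$
There are at most $K$ of them, where $K$ depends only on $k,N,\cT$. One of the disjoint intervals $(\eps^{2i+2}\delta,\eps^{2i}\delta)$, $0\le i\le K$, contains none of them. Put $s=\eps^{2i+1}\delta$ for this $i$. Then
\begin{equation}\label{scale}
\eps^{2K+1}\delta\le s\le\eps\delta,
\end{equation}
and each of our numbers is either \emph{small}, that is $\le\eps s$, or \emph{large}, that is $\ge s/\eps$.

Being at small distance is an equivalence relation on the set of $\xi\in\Xi$ with small $|\im\xi|$. Let $\Xi_0$ be a set of representatives; it may be empty. The polydiscs $D_\xi=\{|u-\xi|<s\}$, $\xi\in\Xi_0$, are disjoint and lie in the tube. On $D_\xi$ we use the coordinate $w=(u-\xi)/s$.

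\smallskip
\textbf{Step 2. Choice of a linear form.}
For $\xi\in\Xi_0$ and $t\in\cT$ write $\chi_t=\pi_{\xi,t}\,\omega_{\xi,t}$, where $\pi_{\xi,t}$ is the product of those factors $t\cdot u-\theta_{t,j}$ for which $|t\cdot\xi-\theta_{t,j}|$ is small. Let $n(\xi,t)$ be their number. We claim that there is $t^0\in\cT$ such that:
\begin{enumerate}
\item[(a)] $|t^0\cdot(\xi-\xi')|\ge c_0|\xi-\xi'|$ for all $\xi,\xi'\in\Xi$, where $c_0>0$ depends only on $\cT$;
\item[(b)] for each $\xi\in\Xi_0$, at least $D$ elements $t\in\cT$ satisfy $n(\xi,t)\le n_\xi:=n(\xi,t^0)$.
\end{enumerate}
Since any $k$ elements of $\cT$ are independent, there is $c_0>0$ such that, for each $z\in\CC^k$, fewer than $k$ of them satisfy $|t\cdot z|<c_0|z|$. Thus (a) excludes at most $N^{2k}k$ elements. To get (b), order $\cT$ for each $\xi$ by increasing $n(\xi,t)$ and exclude the first $D$ elements. Some element of $\cT$ remains, which proves the claim.

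\smallskip
\textbf{Step 3. Approximate division on one polydisc.}
Let $n=n(\xi,t)$. On $D_\xi$ we have
\begin{equation}\label{factors}
\pi_{\xi,t}=s^n\big((t\cdot w)^n+O(\eps)\big),\qquad
\omega_{\xi,t}=\omega_{\xi,t}(\xi)\big(1+O(\eps)\big),
\end{equation}
and $|\omega_{\xi,t}(\xi)|\ge s^{N-n}$. Hence $(t\cdot w)^n=\kappa\chi_t+O(\eps)$ for a constant $\kappa$ with $|\kappa|\le s^{-N}$. For the elements $t$ given by (b), multiply this identity by $(t\cdot w)^{n_\xi-n}$. The resulting powers span the forms of degree $n_\xi$. So every monomial $w^\gamma$ with $|\gamma|=n_\xi$ is, up to $O(\eps)$, a combination of the $\chi_t$ with holomorphic coefficients bounded by $Cs^{-N}$.

Let $h$ be bounded and holomorphic on $D_\xi$, and let $T_\xi$ be its Taylor polynomial at $\xi$ of degree $<n_\xi$ (zero if $n_\xi=0$). Applying the Schwarz lemma in one variable at a time, we write $h-T_\xi=\sum_{|\gamma|=n_\xi}w^\gamma h_\gamma$, with $h_\gamma$ linear in $h$ and $\|h_\gamma\|\le C\|h\|$. Therefore, on $D_\xi$,
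\begin{equation}\label{local}
h=T_\xi+\sum_tq_t\chi_t+O(\eps)\|h\|,\qquad\|q_t\|\le Cs^{-N}\|h\|,
\end{equation}
with $q_t$ linear in $h$.

\smallskip
\textbf{Step 4. Passing to a global remainder.}
Replace $T_\xi$ by the polynomial
$$
E_\xi:=T_\xi\,\frac{\omega_{\xi,t^0}}{\omega_{\xi,t^0}(\xi)}.
$$
It has degree $<N$, and $E_\xi=T_\xi+O(\eps)\|h\|$ on $D_\xi$ by \eqref{factors}. Its coefficients, as a polynomial in $u$, are bounded by
$$Cs^{1-n_\xi}s^{n_\xi-N}\|h\|=Cs^{1-N}\|h\|.$$

Let $u\in\CC^k$ and $d=|u-\xi|$. Then
\begin{equation}\label{growth}
|T_\xi(u)|\le C(1+d/s)^{n_\xi}\|h\|,\qquad|E_\xi(u)|\le C(1+d/s)^{N}\|h\|.
\end{equation}
By (a) there is a constant $c_1>0$ such that $\dist(u,\Xi)\le c_1d$ implies $|t^0\cdot(u-\xi)|\ge c_0d/2$. If moreover $d\ge s$ and $\eps\le c_0/4$, then $|\pi_{\xi,t^0}(u)|\ge(c_0d/4)^{n_\xi}$. At such points
\begin{equation}\label{far}
E_\xi=\chi_{t^0}\cdot\frac{T_\xi}{\pi_{\xi,t^0}\,\omega_{\xi,t^0}(\xi)},\qquad
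\left|\frac{T_\xi}{\pi_{\xi,t^0}\,\omega_{\xi,t^0}(\xi)}\right|\le Cs^{-N}\|h\|.
\end{equation}
For small $\eps$ this applies on the whole of $D_{\xi'}$, for each $\xi'\in\Xi_0\setminus\{\xi\}$.

At the remaining points either $d<s$ or $\dist(u,\Xi)>c_1d$, and we use \eqref{growth} and \eqref{loj}. In all cases
\begin{equation}\label{pointwise}
|E_\xi(u)|\le C\big(1+s^{-N}\max_t|\chi_t(u)|\big)\|h\|.
\end{equation}

\smallskip
\textbf{Step 5. Exact division on all the polydiscs.}
Let $\cH$ be the Banach space of bounded holomorphic functions on $\bigcup_{\xi\in\Xi_0}D_\xi$. For a polynomial $R$ of degree $<N$ and $q_t\in\cH$ put
$$
A_a(R,(q_t))=R+\sum_tq_t\chi_{a,t}\in\cH.
$$
Given $h\in\cH$, let $R=\sum_\xi E_\xi$, where $E_\xi$ is formed from $h|_{D_\xi}$. Define the $q_t$ on $D_{\xi'}$ by \eqref{local}, and subtract from $q_{t^0}$ the cofactors in \eqref{far} for all $\xi\ne\xi'$. This gives a linear map $S:h\mapsto(R,(q_t))$ with $\|q_t\|\le Cs^{-N}\|h\|$ and $\|A_{a^0}S-\mathrm{Id}\|\le C\eps$. Consequently
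$$
\|A_aS-\mathrm{Id}\|\le C\eps+Cs^{-N}|a-a^0|.
$$

Now fix $\eps$ so that $C\eps\le1/4$ and the earlier smallness conditions hold. By \eqref{scale}, $s$ is from now on comparable to $\delta$. For small $\eta$ and $|a-a^0|<\eta\delta^N$, the operator $A_aS$ has an inverse of norm $\le2$, holomorphic in $a$. For $h\in H_\delta$, restricted to the polydiscs, define
$$
(L_ah,(q_t)):=S(A_aS)^{-1}h.
$$
Then (1) holds, $L_ah$ satisfies the bound \eqref{pointwise}, and the identity and the bounds of (2) hold on every $D_\xi$.

\smallskip
\textbf{Step 6. Division near a real point.}
Suppose that $\dist(u^0,\Xi)\le\eps s$. A nearest point of $\Xi$ then has small imaginary part, so $|u^0-\xi|\le2\eps s$ for some $\xi\in\Xi_0$. For small $\eta$ the polydisc $|u-u^0|<\eta\delta^N$ lies in $D_\xi$, and (2) follows from Step 5.

Otherwise \eqref{loj} gives $M:=\max_t|\chi_t(u^0)|\ge\delta^N/C$. For small $\eta$ we have $|\chi_{a,t}(u)-\chi_t(u^0)|\le M/2$ for all $t$ and all $(u,a)$ in question. Take a $t$ at which the maximum is attained, put $q_t=(h-L_ah)/\chi_{a,t}$, and let the other quotients be zero. By \eqref{pointwise},
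$$|q_t|\le C(M^{-1}+s^{-N})\|h\|\le C\delta^{-N}\|h\|.$$
This proves (2).
\end{proof}

\subsection{Special division for functions of finite class}

\begin{theorem}[Special division in several variables]\label{special}
Let $r>N$, and let $g\in C^r(\RR^k\times\RR^m)$ have finite norm. For real $u,a,v$ with $|u|<1$, $|a|<1$ one can write
$$
g(u,v)=\sum_{t\in\cT}q_t(u,a,v)\,\chi_{a,t}(u)+\sum_{|\alpha|<N}R_\alpha(a,v)\,u^\alpha.
$$
The operators $g\mapsto q_t$ and $g\mapsto R_\alpha$ are linear and independent of $r$. They are bounded from $C^r$ into $C_*^{r/N-1}$ and $C_*^{(r+1)/N-1}$ respectively.
\end{theorem}

\begin{proof}
Write $g=\sum g_\nu$ as in Lemma \ref{dyadic}(1), and let $\delta=2^{-\nu}$. For $|\im v|<\delta$ the function $g_\nu(\cdot,v)$ lies in $H_\delta$, has norm $\le C\delta^r\|g\|_r$, and depends holomorphically on $v$.

Take partitions of unity $\psi_j(a)$ and $\phi_i(u)$ on the real unit cubes, supported in cubes of radius $\eta\delta^N/2$ whose centers $a^j$, $u^i$ have norm $\le1$. We choose them with bounded overlap and with derivatives of order $n$ bounded by $C_n\delta^{-Nn}$. Apply Lemma \ref{key} to $g_\nu(\cdot,v)$ at $a^j$ and $u^i$. This gives a remainder $R^j$, which does not depend on $i$, and quotients $q_t^{ij}$. Put
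$$
\sum_\alpha R_{\nu,\alpha}u^\alpha=\re\sum_j\psi_jR^j,\qquad q_{\nu,t}=\re\sum_{i,j}\phi_i\psi_jq_t^{ij}.
$$
These functions satisfy the required identity for $g_\nu$. The Cauchy inequalities on polydiscs of radius $\eta\delta^N/2$ give
$$
|\partial^\gamma R_{\nu,\alpha}|\le C_\gamma\delta^{r+1-N-N|\gamma|}\|g\|_r,\qquad
|\partial^\gamma q_{\nu,t}|\le C_\gamma\delta^{r-N-N|\gamma|}\|g\|_r.
$$
Sum over $\nu$ and apply Lemma \ref{dyadic}(2) with $b=2^{-N}$.
\end{proof}

\begin{remark}
The $q_t$ are bounded and $\chi_{0,t}=(t\cdot u)^N$. Hence $\sum R_\alpha(0,v)u^\alpha$ is the Taylor polynomial of order $N-1$ of $g(\cdot,v)$ at $u=0$.
\end{remark}

\section{Preparation and the implicit and inverse function theorems}

\subsection{Division by a polynomial unfolding}

\begin{definition}\label{mult}
Let $f_1,\ldots,f_l$ be germs at $0$ of $C^r$ maps $\RR^k\times\RR^m\to\RR^p$, where $r\ge N\geq 1$. Let $I\subset\RR[[u]]^p$ be the submodule generated by the Taylor polynomials of order $N$ of the $f_i(u,0)$. The system has \emph{multiplicity at most} $N$ if $\dim_\RR\RR[[u]]^p/I\le N$.
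\end{definition}

In this case $(u)^N\RR[[u]]^p\subset I$. By Nakayama's lemma, adding terms of order $>N$ to the generators does not change $I$. So Taylor polynomials of any higher order may be used instead.

Fix polynomial vectors $P_1,\ldots,P_l$ generating $I$, and polynomial vectors $b_1,\ldots,b_L$ spanning $\RR[[u]]^p/I$. For $\lambda=(\lambda_{ij})\in\RR^{lL}$ put
$$
P_i^\lambda(u):=P_i(u)+\sum_j\lambda_{ij}b_j(u).
$$

\begin{proposition}\label{unfold}
Let $r>N$. On a fixed neighborhood of the origin, every $g\in C^r(\RR^k\times\RR^m)^p$ of finite norm can be written as
$$
g(u,v)=\sum_iq_i(u,\lambda,v)P_i^\lambda(u)+\sum_jc_j(\lambda,v)b_j(u).
$$
The operators $g\mapsto q_i$ and $g\mapsto c_j$ are linear, independent of $r$, and bounded into $C_*^{r/N-1}$ and $C_*^{(r+1)/N-1}$ respectively. If $g(u,0)=O(|u|^N)$, then $c_j(0,0)=0$.
\end{proposition}

\begin{proof}
Consider the module $M=\RR\{u,\lambda\}^p/(P_1^\lambda,\ldots,P_l^\lambda)$ over the convergent power series. Then $N':=\dim M/(\lambda)M\le N$. We use the analytic preparation theorem for modules \cite[Chapter III]{Mal}: if finitely many elements of a finite $\RR\{u,\lambda\}$-module $M$ span $M/(\lambda)M$, then they generate $M$ over $\RR\{\lambda\}$. Thus $M$ is generated over $\RR\{\lambda\}$ by the $b_j$, and also by $N'$ elements lifting a basis of $M/(\lambda)M$.

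Let $U_i(\lambda)$ be an $N'\times N'$ matrix expressing multiplication by $u_i$ in the latter generators. These matrices need not commute. Define an analytic map $a(\lambda)$ by
$$
\chi_{a(\lambda)}(t,T)=T^{N-N'}\det\Big(T-\sum_it_iU_i(\lambda)\Big).
$$
Multiplication by $t\cdot u$ is nilpotent on $M/(\lambda)M$, so $a(0)=0$. By the Cayley-Hamilton theorem each $\chi_{a(\lambda),t}(u)$ annihilates $M$.

Let $\be$ be a standard basis vector of $\RR^p$. We have shown that $\chi_{a(\lambda),t}\,\be$ is an analytic combination of the $P_i^\lambda$. Also, $u^\alpha\be$ is such a combination plus an element of $\sum_j\RR\{\lambda\}b_j$. Apply Theorem \ref{special} to the components of $g$, put $a=a(\lambda)$, and substitute these finitely many identities. The $c_j$ so obtained are combinations of the $R_\alpha(a(\lambda),v)$, so the last assertion follows from the remark after Theorem \ref{special}.
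\end{proof}

\subsection{Generalized preparation and division}

\begin{theorem}[Singular implicit function theorem in class $C^r$]\label{main}
Let $f_1,\ldots,f_l$ be a system of class $C^r$ and of multiplicity at most $N$, where $r>2N-1$. Let $P_i$ and $b_j$ be as above. Then, near the origin:
\begin{enumerate}
\item There are functions $\lambda_{ij}(v)$ of class $C_*^{(r+1)/N-1}$, with $\lambda_{ij}(0)=0$, and an invertible matrix $Q(u,v)$ of class $C_*^{r/N-1}$, such that
$$
f_i=\sum_{i'}Q_{ii'}\overline f_{i'},\qquad\text{where}\quad\overline f_i=P_i(u)+\sum_j\lambda_{ij}(v)b_j(u).
$$
\item Every $\RR^p$-valued germ $g(u,v)$ of class $C^r$ can be written as
$$
g=\sum_iq_if_i+\sum_jc_j(v)b_j(u),\qquad q_i\in C_*^{r/N-1},\quad c_j\in C_*^{(r+1)/N-1}.
$$
\end{enumerate}
If the data are of class $C^\infty$, then so are all these functions.
\end{theorem}

\begin{proof}
(1) We use Malgrange's trick. Choose numbers
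$$2N-1<r_0<r_1<\min(r,2N).$$
The Taylor polynomials of order $2N-1$ of the $f_i(u,0)$ generate $I$. Over a local ring, two systems of $l$ generators of a module differ by an invertible matrix. Truncating this matrix, we find a polynomial matrix $H(u)$, with $H(0)$ invertible, such that the Taylor polynomial of order $2N-1$ of $G_i(u,0)$ vanishes, where
$$
G_i:=(Hf)_i-P_i.
$$

Let $\theta$ denote smooth cut-off functions equal to $1$ near $0$, and put
$$
\widetilde G_i(u,v)=\theta(u/\eps)\,\theta(v)\,G_i(u,\kappa v).
$$
For $\kappa=0$ we have $\|\widetilde G_i\|_{r_0}=O(\eps^{r_1-r_0})$, because the functions $\eps^{-r_1}G_i(\eps u,0)$ are bounded in $C^{r_1}$ on the support of $\theta$. For fixed $\eps$ and $\kappa\to0$, the $\widetilde G_i$ converge uniformly and stay bounded in $C^{r_1}$, so they converge in $C^{r_0}$. We can therefore make $\|\widetilde G_i\|_{r_0}$ as small as we wish with $\eps,\kappa>0$. After rescaling $v$, we may assume that the $G_i$ themselves are compactly supported, of class $C^r$, and small in $C^{r_0}$.

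Divide the $G_i$ by means of Proposition \ref{unfold}. Near the origin this gives
$$
(Hf)_i=P_i+G_i=P_i^\lambda+\sum_{i'}q_{ii'}(u,\lambda,v)P_{i'}^\lambda+\sum_j\big(c_{ij}(\lambda,v)-\lambda_{ij}\big)b_j,
$$
with $c(0,0)=0$. Since $(r_0+1)/N-1>1$ and $r_0/N-1>0$, the map $c$ is small in $C^1$ and the matrix $q$ is uniformly small. The operators do not depend on the class, so also $c\in C_*^{(r+1)/N-1}$ and $q\in C_*^{r/N-1}$.

By the classical implicit function theorem, the equation $\lambda=c(\lambda,v)$ has a solution $\lambda(v)$ of class $C_*^{(r+1)/N-1}$ with $\lambda(0)=0$. Take $Q=H^{-1}\big(\mathrm{Id}+q(u,\lambda(v),v)\big)$. The substitution preserves the class of $q$, since the class of $\lambda$ exceeds both $1$ and $r/N-1$.

(2) Multiply $g$ by a cut-off function, apply Proposition \ref{unfold}, put $\lambda=\lambda(v)$, and use $\overline f=Q^{-1}f$.

If the data are of class $C^\infty$, the same construction serves for all large $r$.
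\end{proof}

\begin{corollary}[Singular inverse function theorem in class $C^r$]\label{inverse}
Let $\Pi:(\RR^k,0)\to(\RR^l,0)$ be of class $C^r$, where $r>2N-1$. Suppose that the Taylor polynomials of order $N$ of its components generate an ideal $I\subset\RR[[u]]$ of codimension $N$, and let polynomials $b_1,\ldots,b_N$ form a basis of $\RR[[u]]/I$. Then every germ $g$ of class $C^r$ can be written as
$$
g=\sum_{j=1}^Nb_j\cdot(c_j\circ\Pi),\qquad c_j\in C_*^{(r+1)/N-1}.
$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{main}(2) to $f_i=\Pi_i(u)-v_i$, and put $v=\Pi(u)$.
\end{proof}

\subsection{Finite diagrams and complete intersections}\label{diagrams}

We recall the setting of \cite[Sections 3.3 and 5.3]{Wl}. A \emph{diagram} is a set $\Delta\subset\NN^n$ with $\Delta+\NN^n=\Delta$; we assume $\Delta\neq\emptyset,\NN^n$. Its minimal elements $\alpha_1,\ldots,\alpha_l$, listed in reverse lexicographic order, are its \emph{vertices}. If $\Delta$ is of finite type, its complement is a disjoint union
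$$
\Gamma:=\NN^n\setminus\Delta=\bigcup_{i=1}^nA_i\times\NN^{n-i}
$$
with finite sets $A_i\subset\NN^i$. This includes the case of finite $\Gamma$, where $\Gamma=A_n$.

Let $f_1,\ldots,f_l$ be scalar functions such that $f_i(u,0)$ has order $|\alpha_i|$ and initial form $F_i$. For $\beta\in\Delta$ put $F_\beta=u^{\beta-\alpha_i}F_i$, where $i$ is the first index with $\beta\in\alpha_i+\NN^n$. The \emph{generalized Jacobian} $J^s$ is the determinant of the matrix of coefficients of the $u^\alpha$ in the $F_\beta$, where $\alpha,\beta\in\Delta$ have degree $s$. If there is a vertex of degree $s$, let $J^s_0$ be the principal minor obtained by omitting the vertices. We say that $f$ satisfies the \emph{Jacobian conditions} if these determinants are nonzero for $s\le d(\Delta)+1$, where $d(\Delta)$ is the integer defined in \cite[Section 5.3]{Wl}. The conditions involve only the forms $F_i$.

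We need W\l odarczyk's theorems only for formal series. Call a \emph{$\Gamma$-remainder} an expression
$$
\sum_{i=1}^n\sum_{\alpha\in A_i}c_\alpha(u_{i+1},\ldots,u_n,v)\,u^\alpha.
$$

\begin{theorem}[{W\l odarczyk \cite[Theorems 5.3.1 and 5.3.4]{Wl}}]\label{formal}
Let $\Delta$ be of finite type, and let $f_1,\ldots,f_l\in\RR[[u,v]]$ satisfy the Jacobian conditions. Then:
\begin{enumerate}
\item Every formal series is congruent modulo $(f_1,\ldots,f_l)$ to a formal $\Gamma$-remainder.
\item The ideal $(f_1,\ldots,f_l)$ has generators $u^{\alpha_i}+r_i$, $i=1,\ldots,l$, where the $r_i$ are formal $\Gamma$-remainders.
\end{enumerate}
\end{theorem}

\begin{corollary}[Implicit function theorem for finite diagrams]\label{finite}
Let $|\Gamma|=N$ be finite, and let $f_1,\ldots,f_l$ be of class $C^r$, $r>2N-1$, and satisfy the Jacobian conditions. Then the conclusions of Theorem \ref{main} hold with $\{b_j\}=\{u^\alpha:\alpha\in\Gamma\}$ and
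$$
\overline f_i=u^{\alpha_i}+\sum_{\alpha\in\Gamma}c_{i\alpha}(v)u^\alpha,\qquad c_{i\alpha}\in C_*^{(r+1)/N-1}.
$$
\end{corollary}

\begin{proof}
Each vertex has degree $\le N$, so the Taylor polynomials of order $N$ of the $f_i(u,0)$ satisfy the Jacobian conditions. By Theorem \ref{formal}, with no parameters, the $u^\alpha$, $\alpha\in\Gamma$, span $\RR[[u]]/I$, and $I$ has generators $P_i\in u^{\alpha_i}+\sum_{\alpha\in\Gamma}\RR u^\alpha$.
\end{proof}

If the monomials are not prescribed, the resultant is the only determinant needed.

\begin{corollary}[Implicit function theorem for complete intersections]\label{ci}
Let $f_1,\ldots,f_k$ be functions of class $C^r$ on $\RR^k\times\RR^m$ such that $f_i(u,0)$ has initial form $F_i$ of degree $d_i\geq1$. Assume that $\Res(F_1,\ldots,F_k)\ne0$ and $r>2N-1$, where $N=d_1\cdots d_k$. Let $b_1,\ldots,b_N$ be any monomial basis of $\RR[u]/(F_1,\ldots,F_k)$. Then the conclusions of Theorem \ref{main} hold with
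$$
\overline f_i=F_i(u)+\sum_jc_{ij}(v)b_j(u),\qquad c_{ij}\in C_*^{(r+1)/N-1}.
$$
\end{corollary}

\begin{proof}
The $F_i$ form a regular sequence, so they generate the ideal of initial forms of $I$. Hence the $b_j$ form a basis of $\RR[[u]]/I$ adapted to the filtration by order. Modulo $I$, the form $F_i$ is congruent to a series of order $>d_i$, and thus to a combination of the $b_j$ of degree $>d_i$. The differences $P_i\in I$ have initial forms $F_i$, so they generate $I$.
\end{proof}

\section{Optimality of the exponents}

\subsection{A complete intersection of given multidegree}

Let $1\le d_1\le\ldots\le d_k$ and $N=d_1\cdots d_k\ge2$. Let $\Gamma$ be the set of $\alpha\in\NN^k$ with $\alpha_i<d_i$ for all $i$. With parameters $w$ and $(v_\alpha)_{\alpha\in\Gamma}$, consider the polynomial system
$$
f^0_i=u_i^{d_i}-wu_{i+1}\quad(i<k),\qquad f^0_k=u_k^{d_k}+\sum_{\alpha\in\Gamma}v_\alpha u^\alpha.
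$$
For a non-integer $r>2N-1$ let $g=\max(u_1,0)^r$, which is of class $C^r$. Let $f$ be obtained from $f^0$ by adding $g$ to $f^0_k$. Both systems have initial forms $u_i^{d_i}$, so all their generalized Jacobians equal $1$, and Corollary \ref{finite} applies.

\begin{theorem}[Optimality]\label{sharp}
Let
$$
f=Q\overline f,\quad\overline f_i=u_i^{d_i}+\sum_{\alpha\in\Gamma}c_{i\alpha}(w,v)u^\alpha,\qquad
g=\sum_iq_if^0_i+\sum_{\alpha\in\Gamma}c_\alpha(w,v)u^\alpha
$$
be any representations near the origin, with $Q$ invertible. Put $\alpha^*=(d_1-1,\ldots,d_k-1)$. Then:
\begin{enumerate}
\item Neither $c_{k\alpha^*}$ nor $c_{\alpha^*}$ is of class $C^\sigma$ for any $\sigma>(r+1)/N-1$.
\item Neither $Q$ nor $q_k$ is of class $C^\sigma$ for any $\sigma>r/N-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a small $w\ne0$. The equations $f_1=\ldots=f_{k-1}=0$ define the curve
$$
u_i=\kappa_iz^{d_1\cdots d_{i-1}},\qquad\kappa_1=1,\quad\kappa_{i+1}=\kappa_i^{d_i}/w.
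$$
On it the monomials $u^\alpha$, $\alpha\in\Gamma$, become nonzero multiples of $1,z,\ldots,z^{N-1}$, with $u^{\alpha^*}$ corresponding to $z^{N-1}$. Thus $f_k^0=\kappa W(z)$ on the curve, where $\kappa=\kappa_k^{d_k}$ and $W$ is the monic polynomial of degree $N$ whose lower coefficients are the rescaled parameters $v_\alpha$.

Choose a monic polynomial $\phi$ of degree $N$ with one positive and $N-1$ negative roots, all simple. For $y$ in a small interval around $0$ and small $s>0$, choose $v$ so that
$$
W(z)=W_{s,y}(z):=s^N\big(\phi(z/s)-y\big).
$$
Then $v\to0$ as $s\to0$. Let $\tau=\tau(y)$ be the positive root of $\phi=y$, so that $\tau'=1/\phi'(\tau)$. Neither $\tau^r\tau'$ nor $\tau^{r-1}\tau'$ is a polynomial in $y$. Otherwise $\tau^{r+1}$ or $\tau^r$ would be a polynomial in $\phi(\tau)$, which is impossible for non-integer $r$.

We use the following test. Suppose that a function $h$ of $v$ satisfies, for each $y$,
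\begin{equation}\label{test}
h(W_{s,y})=h_0(s)+s^\beta\big(\Psi(y)+o(1)\big)\qquad(s\to0),
\end{equation}
where $\Psi$ is analytic and not a polynomial. Then $h\notin C^\sigma$ for $\sigma>\beta/N$. Indeed, take an integer $n>\sigma$ and a finite difference of order $n$ in $y$ which does not annihilate $\Psi$. It gives a difference of $h$ of order $n$, with step proportional to $s^N$, whose size is comparable to $s^\beta$. For $h\in C^\sigma$ this difference would be $O(s^{N\sigma})$.

Consider the division of $g$. On the curve the remainder is a polynomial $R(z)$ of degree $<N$ which agrees with $g$ at the $N$ roots of $W$. So
$$
R(z)=\frac{(s\tau)^r\,W(z)}{(z-s\tau)\,W'(s\tau)}.
$$
Its leading coefficient, a nonzero constant multiple of $c_{\alpha^*}$, is $s^{r+1-N}\tau^r\tau'$. At $z=0$ we get
$$
q_k(0,w,v)=-\frac{R(0)}{\kappa W(0)}=\kappa^{-1}s^{r-N}\tau^{r-1}\tau'.
$$
The test \eqref{test} proves the claims about $c_{\alpha^*}$ and $q_k$.

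Now put $\eps=s^{r-N}/\kappa$. On the curve, $f_k$ vanishes at the negative roots of $W$ and at $s\widetilde\tau$, where $\widetilde\tau$ is the solution near $\tau$ of $\phi(\widetilde\tau)+\eps\widetilde\tau^{\,r}=y$. We have
$$
\widetilde\tau=\tau-\eps\tau^r\tau'+O(\eps^2).
$$
The restriction of $\overline f_k/\kappa$ to the curve is monic of degree $N$ and vanishes at these $N$ points. Hence $c_{k\alpha^*}$ is a nonzero constant multiple of their sum. As $N\geq2$, the sum of the roots of $W_{s,y}$ does not depend on $y$. So $c_{k\alpha^*}$ satisfies \eqref{test} with $\beta=r+1-N$ and $\Psi$ a nonzero multiple of $\tau^r\tau'$. Finally, at $z=0$,
$$
(Q^{-1})_{kk}(0,w,v)=\overline f_k/f_k=\widetilde\tau/\tau=1-\eps\tau^{r-1}\tau'+O(\eps^2).
$$
This is \eqref{test} with $\beta=r-N$. Since $Q$ and $Q^{-1}$ are of the same class, the proof is complete.
\end{proof}

\begin{remark}
The formula for $R$ also shows that Corollary \ref{inverse} is optimal for every $N\ge2$. Take $\Pi(z,a)=(z^N+a_{N-1}z^{N-1}+\ldots+a_1z,\,a)$, the basis $1,z,\ldots,z^{N-1}$, and $g=\max(z,0)^r$.
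\end{remark}

\section{Diagrams of finite type}

\subsection{Division of functions of high order}

Write $x=(u,v)$.

\begin{lemma}\label{order}
For integers $N,\mu\geq1$ there is a constant $B$ with the following property. In Theorem \ref{main}, suppose that $r/N>B$ and $g=O(|x|^{(N+1)\mu})$. Then the $q_i$ and $c_j$ can be chosen to be $O(|x|^\mu)$ and of class $C^{r/N-B}$.
\end{lemma}

\begin{proof}
Let $\cC$ be the ring of germs of class $C^{r-(N+1)\mu}$, let $\fm=(u,v)\cC$, and let $(f)\subset\cC^p$ be generated by the $f_i$. For $|\gamma|=N$ and a basis vector $\be$ we have $u^\gamma\be\in I$. So there are polynomials $h_i$ such that $u^\gamma\be-\sum h_if_i$ is $O(|u|^{N+1})$ on $v=0$. By Taylor's formula this difference is, modulo $(v)\cC^p$, a combination of the vectors $u^{\gamma'}\be'$, $|\gamma'|=N$, with coefficients in $\fm$. Solving this linear system gives $\fm^N\cC^p\subset(f)+(v)\cC^p$. By iteration,
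$$
\fm^{(N+1)\mu}\cC^p\subset\fm^\mu(f)+(v)^\mu\cC^p.
$$
Taylor's formula shows that $g$ lies in the left-hand side. It remains to apply Theorem \ref{main}(2), in class $r-(N+1)\mu$, to the cofactors of the monomials of degree $\mu$ in $v$.
\end{proof}

\subsection{The implicit function theorem for an arbitrary diagram of finite type}

Keep the notation of Section \ref{diagrams}. Let $i_1<\ldots<i_h$ be the indices with $A_i\ne\emptyset$, and put
$$
B_j=A_{i_j}\cup\ldots\cup A_{i_h},\qquad N_j=|B_j|,\qquad\Lambda(\Delta)=N_1\cdots N_h.
$$
If $\Gamma$ is finite, then $\Lambda(\Delta)=|\Gamma|$.

\begin{theorem}[Generalized implicit function theorem in class $C^r$]\label{general}
For each diagram $\Delta$ of finite type there is a constant $B$ with the following property. Let $f_1,\ldots,f_l$ be of class $C^r$ and satisfy the Jacobian conditions, and assume that $\sigma:=r/\Lambda(\Delta)-B>0$. Then:
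\begin{enumerate}
\item Every germ $g$ of class $C^r$ is the sum of $\sum q_if_i$ and a $\Gamma$-remainder, with all coefficients of class $C^\sigma$.
\item There are an invertible matrix $Q$ and $\Gamma$-remainders $r_i$, with coefficients of class $C^\sigma$, such that $f=Q\overline f$, where $\overline f_i=u^{\alpha_i}+r_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Throughout the proof, $r$ is large and $f^\flat$ is the Taylor polynomial of $f$ of a large order $M$, which depends only on $\Delta$. Theorem \ref{formal} applies to $f^\flat$. Put $x^{(j)}=(u_{i_j+1},\ldots,u_n,v)$. An \emph{expression of type} $j$ is a sum
$$
\sum_iq_i(x)f_i+\sum_{j'<j}\ \sum_{\alpha\in A_{i_{j'}}}c_\alpha(x^{(j')})u^\alpha.
$$

(1) We prove the following by induction on $j$; the case $j=h$ gives (1).

\smallskip
$(D_j)$ \emph{Every $g$ of class $C^r$ is the sum of an expression of type $j$ and of $\sum_{\alpha\in B_j}c_\alpha(x^{(j)})u^\alpha$, with coefficients of class $r/(N_1\cdots N_j)-O(1)$. For each $\mu$ there is $\mu'$ such that, if $g=O(|x|^{\mu'})$, all coefficients can be chosen to be $O(|x|^\mu)$.}

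\smallskip
\noindent Here $\mu'$ and the term $O(1)$ depend only on $\Delta$ and $\mu$.

Setting $x^{(1)}=0$ in Theorem \ref{formal}(1) shows that $f$, with unknowns $u_1,\ldots,u_{i_1}$ and parameters $x^{(1)}$, has multiplicity at most $N_1$. The quotient is spanned by the $u^\alpha$ with $\alpha\in B_1\cap\NN^{i_1}$. So $(D_1)$ follows from Theorem \ref{main} and Lemma \ref{order}.

Assume $(D_j)$ with $j<h$. Let $\alpha\in B_{j+1}$ and $i_j<e\le i_{j+1}$. Divide $u_eu^\alpha$ formally by $f^\flat$, truncate the coefficients, and replace $f^\flat$ by $f$. Up to an expression of type $j+1$ with polynomial coefficients, we get
$$
u_eu^\alpha\equiv\sum_{\beta\in B_{j+1}}p_\beta(x^{(j+1)})u^\beta+g',
$$
where the $p_\beta$ are polynomials and $g'=O(|x|^M)$ is of class $C^r$. Apply $(D_j)$ to $g'$ with $\mu=N_{j+1}+1$. This produces a vector $w_{e,\alpha}$ of functions of $x^{(j)}$, indexed by $B_{j+1}$, of the form
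$$
w_{e,\alpha}=u_e\be_\alpha-\sum_\beta p_\beta(x^{(j+1)})\be_\beta+O(|x^{(j)}|^{N_{j+1}+1}),
$$
such that $\sum_\beta(w_{e,\alpha})_\beta u^\beta$ is an expression of type $j+1$. All functions involved are of class $r/(N_1\cdots N_j)-O(1)$.

Regard the $w_{e,\alpha}$ as a vector valued system with unknowns $u_e$, $i_j<e\le i_{j+1}$, and parameters $x^{(j+1)}$. The Taylor polynomials of Definition \ref{mult} are $u_e\be_\alpha-\sum_\beta p_\beta(0)\be_\beta$. The quotient by them is spanned over $\RR$ by the $\be_\beta$, so the multiplicity is at most $N_{j+1}$.

Given $g$, take the vector $c=(c_\alpha)_{\alpha\in B_{j+1}}$ from $(D_j)$. Theorem \ref{main} gives
$$
c=\sum_{e,\alpha}q_{e,\alpha}(x^{(j)})\,w_{e,\alpha}+c'(x^{(j+1)}),
$$
with coefficients of class $r/(N_1\cdots N_{j+1})-O(1)$. Expressions of type $j+1$ are stable under multiplication by functions of $x^{(j)}$. This proves the first part of $(D_{j+1})$, and Lemma \ref{order} gives the second.

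(2) By Theorem \ref{formal}(2), an invertible formal matrix takes $f^\flat$ to generators of the required shape. After truncation we get
$$(Hf)_i=u^{\alpha_i}+r_i'+g_i,$$
where $H$ is a polynomial matrix with $H(0)$ invertible, the $r_i'$ are polynomial $\Gamma$-remainders, and $g_i=O(|x|^M)$. Apply $(D_h)$ with $\mu=1$ to write $g_i=(qf)_i+r_i''$ with $q(0)=0$. Then $Q=(H-q)^{-1}$ and $r_i=r_i'+r_i''$ have the required properties.
\end{proof}

\section{Generalized Jacobians and the resultant}

\subsection{Counterexamples in positive characteristic}

Let $K$ be an infinite field, and let $F_1,\ldots,F_k\in K[x_1,\ldots,x_k]$ be forms of degrees $d_i$ with nonzero resultant. Consider the diagram whose vertices are the exponents of the $x_i^{d_i}$. Conjecture 5.4.4 of \cite{Wl} predicts that in generic linear coordinates all the $J^s$ are nonzero, and that the monomials $x^\alpha$, $\alpha_i<d_i$, span $K[x]/(F_1,\ldots,F_k)$.

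\begin{theorem}\label{counter}
Let $K$ have characteristic $p>0$, let $q\ge3$ be a power of $p$, and let $k\ge2$. The forms
$$
F_1=x_1^{q+1}-x_2^{q+1},\qquad F_2=x_1^{q-1}x_2^2,\qquad F_i=x_i^{q+1}\quad(3\le i\le k)
$$
have nonzero resultant. In every system of linear coordinates $y_1,\ldots,y_k$ we have $J^{kq}=0$, and the monomials $y^\alpha$, $\alpha_i\le q$, do not span the quotient by $I=(F_1,\ldots,F_k)$.
\end{theorem}

\begin{proof}
The forms have no common zero other than the origin over the algebraic closure, so the resultant is nonzero. The monomial $x_1^qx_2^q$ is a multiple of $F_2$. Modulo $F_1$ we have
$$x_1^{2q}\equiv x_1^{q-1}x_2^{q+1},\qquad x_2^{2q}\equiv x_1^{q+1}x_2^{q-1},$$
and these are multiples of $F_2$ because $q\ge3$. Also $x_i^{2q}\in I$ for $i\ge3$.

A monomial of degree $k$ either has degree $\geq2$ in $x_1,x_2$, or is divisible by some $x_i^2$ with $i\ge3$. So its $q$-th power lies in $I$. Since the $q$-th power map is additive, $(y_1\cdots y_k)^q\in I$.

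The quotient $K[x]/I$ has dimension one in degree $kq=\sum(d_i-1)$. The only monomial $y^\alpha$ of that degree with all $\alpha_i\le q$ is $(y_1\cdots y_k)^q$, so these monomials do not span. If $J^{kq}$ were nonzero, this monomial and the $F_\beta\in I$ would form a basis of the forms of degree $kq$, which is impossible.
\end{proof}

\subsection{Two variables}

The case $k=2$ is stated in \cite{Wl} without proof. By Theorem \ref{counter} it needs a restriction on the characteristic. For odd $p$, the example with $q=p$ shows that the bound $d_1\le p$ below cannot be relaxed to $d_1\le p+1$.

\begin{proposition}
Let $k=2$ and $d_1\le d_2$. Suppose that $K$ has characteristic $0$ or $p\ge d_1$. If $\Res(F_1,F_2)\neq0$, then all the $J^s$ are nonzero in generic coordinates.
\end{proposition}

\begin{proof}
Choose coordinates with $F_1(1,0)\ne0$. We have $J^s\ne0$ exactly when the $F_\beta$ and the monomials $x^\alpha$, $\alpha_i<d_i$, of degree $s$ form a basis of the forms of degree $s$. For $s<d_2$ this is Euclidean division by $F_1$.

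Let $s=d_2+n$ with $n\geq0$. Putting $x_1=z$, $x_2=1$, we identify the forms of degree $s$ modulo $F_1$ with $O=K[z]/(F_1(z,1))$. The class $\varphi$ of $F_2(z,1)$ is a unit, which settles the case $n\ge d_1-1$. For $n<d_1-1$, represent the span of $\varphi,z\varphi,\ldots,z^n\varphi$ by a space $V_n$ of polynomials of degree $<d_1$. It has dimension $n+1$. The condition $J^s\neq0$ says that no nonzero element of $V_n$ is divisible by $z^{n+1}$.

Replacing the coordinate $x_1$ by $x_1-cx_2$ replaces $z$ by $z-c$ and leaves $V_n$ unchanged. So it suffices that the Wronskian of $V_n$ be nonzero at $c$. Choose a basis of $V_n$ consisting of monic polynomials of degrees $e_0<\ldots<e_n<d_1$. The Wronskian has leading coefficient $\prod_{i<j}(e_j-e_i)$, which is nonzero in $K$. Thus all but finitely many $c$ will do. We have imposed finitely many open conditions on the coordinates and shown that they can be met, so they hold generically.
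\end{proof}

\end{document}
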